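\documentclass[reqno,twoside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathscr H}
\newcommand{\V}{\mathscr V}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\A}{\mathscr A}
\newcommand{\hT}{\hat T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}
\title[The Kuramoto-Sivashinsky equation in the full Stefan problem]
{Global in time derivation of the Kuramoto-Sivashinsky equation in a $2$D fully nonlinear Stefan problem}
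\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Kuramoto-Sivashinsky equation (K--S) from a two-dimensional Stefan problem with surface tension and interface kinetics, at a small distance $\e$ from the instability threshold. Brauner, Hulshof and Lorenzi did so for a quasi-steady, weakly nonlinear truncation of this problem, for prepared data and on a bounded interval of slow time. Here no term of the model is dropped. Every solution starting in a neighbourhood of the planar wave, whose radius does not depend on $\e$, exists for all times. After any positive slow time it has the size predicted by K--S, and from every later instant its rescaled front follows a solution of K--S with an error of order $\e$. For prepared data the same estimate holds from the initial time, and its order is optimal.
\end{abstract}
\maketitle

\section{Introduction}
Close to a long-wave instability, the dynamics of a Free Boundary Problem is expected to reduce to one equation for the front. Since the formal analysis of flames by Sivashinsky \cite{siva}, the standard candidate has been the Kuramoto-Sivashinsky equation (K--S), which we write as
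\begin{equation}\label{KS}
\beta\Big(\Phi_\tau+\frac12(\Phi_\eta)^2\Big)+3\Phi_{\eta\eta\eta\eta}+\Phi_{\eta\eta}=0,\qquad\beta>0.
\end{equation}
This equation is used mainly to describe long time behaviour, such as cellular patterns and chaos. A satisfactory derivation should therefore start from the complete Free Boundary Problem, cover all times, and apply to data which are not already of K--S form. The purpose of this paper is to give such a derivation.

We consider the solid-liquid interface model of Frankel \cite{frankel}, as formulated in \cite{BHL}. The front $x=\xi(t,y)$ separates the liquid, on its left, from the solid. All the unknowns are $\ell$-periodic in $y$. The temperature vanishes at $x=-\infty$ and satisfies
\begin{align}
&T_t=\Delta T, && x\ne\xi(t,y),\label{S1}\\
&[T]=0,\qquad\Big[\frac{\partial T}{\partial n}\Big]=V_n,\qquad T=1-\gamma\kappa+r(V_n), && x=\xi(t,y).\label{S2}
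\end{align}
Here $n$ is the unit normal pointing into the solid, brackets denote the solid value minus the liquid value, $V_n=\xi_t(1+\xi_y^2)^{-1/2}$ is the normal velocity and $\kappa=\xi_{yy}(1+\xi_y^2)^{-3/2}$ is the curvature. The kinetic law $r$ is any function which is smooth near $-1$ and satisfies
\[
r(-1)=0,\qquad\beta:=r'(-1)>0.
\]
The planar travelling wave is $\xi=-t$, $T=\hT(x+t)$, where $\hT(x)=\min\{e^x,1\}$. We describe its perturbations by
\begin{equation}\label{pert}
\xi=-t+\phi(t,y),\qquad T(t,x+\xi(t,y),y)=\hT(x)+u(t,x,y).
\end{equation}
Long waves become unstable when $\gamma$ decreases through $1$. As in \cite{BHL}, we set
\begin{equation}\label{scaling}
\gamma=1-\e,\qquad\ell=\ell_0/\sqrt\e,\qquad\tau=\e^2t,\qquad\eta=\sqrt\e\,y,\qquad\phi=\e\psi.
\end{equation}

Brauner, Hulshof and Lorenzi \cite{BHL09,BHL} studied a simplified version of \eqref{S1}-\eqref{S2} with $\beta=1$. In it, $r$ is affine, $\kappa$ is replaced by $\xi_{yy}$, the derivative $u_t$ is dropped, the equation is linearized in $u$, and the interface conditions are truncated at second order (see Appendix \ref{app}). For that model they proved in \cite{BHL} that, if $\psi(0,\cdot)$ is a fixed periodic function of class $C^{6+2\alpha}$, then $|\psi-\Phi|\le C\e$ on any bounded interval of $\tau$, provided $\e$ is smaller than a number which depends on the interval.

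Results of the same type hold for quasi-steady combustion models \cite{BHLS,BHuL}, surveyed in \cite{survey}. Ambrose, Hadadifard and Wright \cite{AHW} justified K--S as a limit of the geometric front equation of Frankel and Sivashinsky \cite{FS}. These theorems too concern reduced models, prepared data and bounded slow times. For the complex Ginzburg-Landau equation, van Baalen \cite{vB} obtained global existence and a K--S approximation on time windows with arbitrary starting point. His data are even, already of K--S size, and have the amplitude slaved to the phase. We know of no earlier rigorous derivation of K--S from \eqref{S1}-\eqref{S2}.

We measure the state $U=(u,\phi_y)$, with $e^{-x/2}u$ square integrable, by the norm
\begin{equation}\label{norm}
|U|^2=\int_0^\ell\!\int_\R\big(|\nabla u|^2+|\nabla u_y|^2\big)e^{-x}\,dx\,dy+\|\phi_y\|_{H^2(0,\ell)}^2,
\end{equation}
and we denote by $\Y_1$ the space of temperatures defined by the first term. Note that \eqref{norm} is written in the original variables. We shall prove the following theorem.

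\begin{main}
There exist positive constants $c_0$ and $C_0$, depending only on $r$, with the following properties. Let $\ell_0\ge1$ and $0<\e\le c_0^2/\ell_0^2$, and let the $\ell$-periodic data $(u_0,\phi_0)$ satisfy $|(u_0,\phi_0')|\le c_0$.
\begin{enumerate}[\rm (i)]
\item Problem \eqref{S1}-\eqref{S2} has a unique solution on $[0,+\infty)$ with these data, and
\begin{equation}\label{universal}
|U(t)|\le C_0\min\big\{c_0,\ \ell_0^{5/2}\e^{5/4}(1+\tau^{-1})^{5/4}\big\},\qquad\tau=\e^2t>0.
\end{equation}
\item For every $\tau_*>0$ there is $C=C(r,\ell_0,\tau_*)$ such that, for every $\tau_0\ge\tau_*$, the $\ell_0$-periodic solution $\Phi$ of \eqref{KS} with $\Phi(\tau_0)=\psi(\tau_0)$ satisfies
\begin{equation}\label{error}
\|\psi(\tau)-\Phi(\tau)\|_{H^1(0,\ell_0)}\le C\e\,e^{C(\tau-\tau_0)},\qquad\tau\ge\tau_0.
\end{equation}
\item Suppose that
\[
\phi_0(y)=\e\Phi_0(\sqrt\e\,y),\qquad u_0(x,y)=\e^2\Upsilon_0(x,\sqrt\e\,y),
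\]
where $\|\Phi_0\|_{H^3}+\|\Upsilon_0\|_{\Y_1}\le R$, these norms being taken with period $\ell_0$. Then \eqref{error} holds also for $\tau_0=0$, with $C=C(r,\ell_0,R)$.
\item The power of $\e$ in {\rm(iii)} is optimal. Fix $\ell_0$, a multiple $k_1\ge1$ of $2\pi/\ell_0$, and any $\Upsilon\in\Y_1$. If $\Phi_0=\sigma\cos(k_1\eta)$ and $\Upsilon_0=\sigma\Upsilon$, with $\sigma>0$ fixed and small enough, then
\[
\liminf_{\e\to0}\ \e^{-1}\sup_{0\le\tau\le1}\|\psi(\tau)-\Phi(\tau)\|_\infty>0.
\]
\end{enumerate}
\end{main}

Solutions are understood as in Definition \ref{def-sol}; they are classical for $t>0$. In the original variables, (iii) gives
\[
|\phi(t,y)-\e\Phi(\e^2t,\sqrt\e\,y)|\le C\e^2e^{C\e^2t},\qquad t\ge0.
\]
This is the estimate of \cite{BHL}, now for the full problem, for $H^3$ fronts, and with a restriction on $\e$ which does not depend on the time interval. The data in (iii) have norm $O(\e^{5/4})$, whereas those in (i) and (ii) fill a ball of fixed radius. Thus the K--S scaling is produced by the dynamics and need not be assumed. As a consequence, all these solutions end up close to the global attractor of K--S (Corollary \ref{cor-attr}). Assertions (i)-(iii) also hold for the simplified model of \cite{BHL} (Theorem \ref{thm-qs}). Assertion (i) covers all the widths $\e^{-1/2}\le\ell\le c_0/\e$, so the number of unstable modes may tend to infinity as $\e\to0$. We make no claim about wider strips.

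Let us describe the method. Data of size $c_0$ are far outside the range where a perturbation argument around K--S applies, and they must be controlled for a time $\e^{-2}$. We expand the temperature around the \emph{tilted} planar wave, in the spirit of the formal coordinate-free expansions of \cite{frankel,FS}. Rotation invariance then shows that the length of the front, corrected by terms of normal form type, behaves like the $L^2$ energy of K--S. Next, we compare the velocity of the front at its extremal point with its mean velocity, and find that the solution decays until it reaches the K--S scale. This step is a variant of the background function method of \cite{NST}, with a moving centre as in \cite{CEES,goodman}; the exponent $5/2$ in \eqref{universal} is that of \cite{NST}. The idea of combining attractivity with approximation comes from the Ginzburg-Landau theory of Eckhaus \cite{eckhaus} and Schneider \cite{schneider}.

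Section \ref{sect-not} fixes the notation. In Section \ref{sect-ansatz} we introduce the Ansatz and obtain an exact equation for its remainder. Section \ref{sect-local} contains the linear theory and local existence. The a priori estimates are proved in Section \ref{sect-apriori}, and the Main Theorem in Section \ref{sect-main}. The appendix deals with the simplified model.

\section{Notation and function spaces}\label{sect-not}
\subsection{Notation}
From now on $x$ is the coordinate attached to the front, as in \eqref{pert}, and $\delta$ is the Dirac mass at $x=0$. Thus $\hT'=e^x\chi_{(-\infty,0)}$ and $\hT''=\hT'-\delta$. We set
\[
p=\phi_y,\qquad q=\phi_t,\qquad J=\sqrt{1+p^2},\qquad w=V_n+1,
\]
so that
\begin{equation}\label{kin}
\kappa=J^{-3}p_y=(p/J)_y,\qquad q=1-J+Jw,\qquad p_t=-\frac pJp_y+(Jw)_y.
\end{equation}
We always assume that $\ell\ge1$ and $0<\e\le1/2$. Unless otherwise stated, the positive constants $c$ and $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $r$. Integrals without limits are taken over one period in $y$. For $k\in(2\pi/\ell)\mathbb Z$ we put $\hat f(k)=\int fe^{-iky}$, and $P_\theta$ is the projection on the modes $|k|>\theta$.

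\subsection{Function spaces}
Let $\HH=L^2(\R,e^{-x}dx)$ and $\V=\{f\in\HH:f_x\in\HH\}$. The substitution $f=e^{x/2}g$ shows that $|f|_\HH\le2|f_x|_\HH$ and $|f(0)|\lesssim|f_x|_\HH$, so we take $|f|_\V=|f_x|_\HH$. The pairing $\la f,g\ra=\int_\R fge^{-x}dx$ extends to $\V'\times\V$. We have $\delta\in\V'$, the derivative maps $\HH$ into $\V'$, and
\begin{equation}\label{form}
\la f_x-f_{xx},g\ra=\la f_x,g_x\ra,\qquad f,g\in\V.
\end{equation}

The symbols $L^2$, $H^1$, $H^1(\V)$, etc.\ denote spaces of periodic functions of $y$. We write $\|\cdot\|$ for the norm of $L^2$ or $L^2(\HH)$, and $\|\cdot\|_\V$, $\|\cdot\|_{\V'}$ for those of $L^2(\V)$, $L^2(\V')$. The trace of $f$ at $x=0$ is denoted by $f|_0$. Since $\ell\ge1$, the space $H^1$ is an algebra embedded in $L^\infty$, with constants independent of $\ell$.

Let $\V_k$ be $\V$ with the norm $(|f|_\V^2+k^2|f|_\HH^2)^{1/2}$. We define $\Y_1$ and $\Y_0$ by
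\[
\|u\|_{\Y_1}^2=\frac1\ell\sum_k(1+k^2)|\hat u(k)|_{\V_k}^2,\qquad
\|f\|_{\Y_0}^2=\frac1\ell\sum_k(1+k^2)|\hat f(k)|_{\V_k'}^2.
\]
Then $\Y_1=H^1(\V)\cap H^2(\HH)$ and $H^1(\V')+L^2(\HH)\subset\Y_0\subset L^2(\V')$. Finally,
\[
\X_1=\Y_1\times H^2,\qquad\X_0=\Y_0\times L^2.
\]
The norm of $\X_1$ is \eqref{norm}, and that of $\X_0$ is denoted by $|\cdot|_{\X_0}$. By Parseval's identity,
\begin{equation}\label{interp}
|U_y|^2\le|U|\,|U_{yy}|.
\end{equation}

\section{A geometric Ansatz}\label{sect-ansatz}
Set $\A_p=JD_x-J^2D_{xx}$. In the moving frame the heat balance reads $J^2[T_x]=q-1=-J(1-w)$. Together with \eqref{S1}, it amounts to the following equation for $T=\hT+u$, in the sense of distributions:
\begin{equation}\label{eq-T}
T_t+\A_pT-J\delta-Jw(T_x-\delta)+2pT_{xy}+p_yT_x-T_{yy}=0.
\end{equation}
The last condition in \eqref{S2} becomes
\begin{equation}\label{eq-w}
r(w-1)=u|_0+\gamma\kappa.
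\end{equation}

With $\nu=x/J$, we introduce the profiles
\begin{gather*}
\Theta(x,p)=\hT(\nu),\qquad\zeta(x,p)=e^x\min\{1,e^{-\nu}\},\\
h(x,p)=\begin{cases}\big(1-\nu+\frac12p^2\nu^2\big)e^\nu,&x\le0,\\ 1,&x\ge0.\end{cases}
\end{gather*}
They are smooth functions of $p\in[-1,1]$ with values in $\V$. At $p=0$ we have $\Theta=\zeta=\hT$ and $\Theta_p=0$; we put $h_0=h(\cdot,0)$. The function $\Theta$ is the planar wave with slope $p$, and $-\kappa h$ is its correction due to curvature.

\begin{lemma}\label{lem-prof}
For $|p|\le1$ and $f\in\V$,
\begin{gather}
\A_p\Theta=J\delta,\qquad J^{-3}\A_ph=\Theta_x+2p\Theta_{xp}-\frac pJ\Theta_p,\label{id1}\\
\la\A_pf,\zeta\ra=Jf(0),\qquad\la\Theta_x-\delta,\zeta\ra=0,\qquad\la h_0,\hT\ra=3.\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\A_p=D_\nu-D_{\nu\nu}$, which gives the first identity. Both sides of the second one vanish for $x>0$, and $h$ is of class $C^1$ at $x=0$. For $x<0$,
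\[
\Theta_x=J^{-1}e^\nu,\qquad\Theta_p=-pJ^{-2}\nu e^\nu,\qquad\Theta_{xp}=-pJ^{-3}(1+\nu)e^\nu,
\]
and both sides equal $J^{-3}(1-p^2-p^2\nu)e^\nu$.

Let $Z=e^{-x}\zeta$. Then $\la\A_pf,\zeta\ra=\int_\R f_x(JZ+J^2Z_x)\,dx=J\int_{-\infty}^0f_x\,dx$. Moreover $\int_{-\infty}^0\Theta_x\,dx=1=Z(0)$, and $\la h_0,\hT\ra=\int_{-\infty}^0(1-x)e^xdx+\int_0^\infty e^{-x}dx=3$.
\end{proof}

We define $z$ and the remainder $v$ by
\begin{equation}\label{ansatz}
T=\Theta(x,p)+z,\qquad z=-\kappa\,h(x,p)+v.
\end{equation}
Insert \eqref{ansatz} in \eqref{eq-T} and use $\Theta_t=\Theta_pp_t$, \eqref{kin} and \eqref{id1}. The terms $p_y(\Theta_x+2p\Theta_{xp}-\frac pJ\Theta_p)=\kappa\A_ph$ and $\A_pz$ add up to $\A_pv$. We get the exact equations
\begin{gather}
z_t+\A_pv-Jw(\Theta_x-\delta)=u_{yy}-\Theta_p(Jw)_y+(Jw-p_y)z_x-2pz_{xy},\label{eq-z}\\
r(w-1)=v|_0-\e\kappa.\label{eq-wv}
\end{gather}
Testing \eqref{eq-z} with $\zeta$, we obtain from \eqref{id2} the solvability condition
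\begin{equation}\label{solv}
Jv|_0=\big\la-z_t+u_{yy}-\Theta_p(Jw)_y+(Jw-p_y)z_x-2pz_{xy},\ \zeta\big\ra.
\end{equation}

Formally, in the scaling \eqref{scaling}, the dominant term in \eqref{solv} is $u_{yy}\simeq-h_0\phi_{yyyy}$. Hence $\beta w\simeq-3\phi_{yyyy}-\e\phi_{yy}$, and $w\simeq\phi_t+\frac12\phi_y^2$ leads to \eqref{KS}. This remark is only a motivation and is not used below.

\section{Local in time solvability}\label{sect-local}
\subsection{The abstract equation}
In terms of $U=(u,p)$, Equation \eqref{eq-T} and the relation $p=\phi_y$ give
\begin{equation}\label{system}
\begin{gathered}
u_t=\Delta u-u_x+(q+p^2)\hT''-p_y\hT'+N,\qquad p_t=q_y,\\
N=(q-p_y)u_x+p^2u_{xx}-2pu_{xy},
\end{gathered}
\end{equation}
where $q=1-J+Jw$ and $w$ is the small solution of \eqref{eq-w}. We write \eqref{system} as $U_t=F(U)$.

On a small ball $\mathscr O$ of $\X_1$ centred at $0$, the quantities $u|_0$, $\kappa$, $w$ and $q$ are smooth functions of $U$ with values in $H^1$. The terms $u_{yy}$ and $pu_{xy}$ lie in $L^2(\HH)$, and all the other terms on the right-hand side of the first equation lie in $H^1(\V')$. Hence $F:\mathscr O\to\X_0$ is smooth. The radius of $\mathscr O$ and the bounds on the derivatives of $F$ do not depend on $\e$ and $\ell$. Moreover $F(0)=0$, $F$ commutes with translations in $y$, and $A=F'(0)$ is given by
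\[
A(u,p)=\big(\Delta u-u_x+q_1\hT''-p_y\hT',\ D_yq_1\big),\qquad q_1=\beta^{-1}(u|_0+\gamma p_y).
\]

\begin{definition}\label{def-sol}
A solution on a time interval $I\ni0$ is a function $U\in C(I;\mathscr O)\cap C^1(I;\X_0)$ such that $U_t=F(U)$ and $U(0)=U_0:=(u_0,\phi_0')$. Its front is $\phi(t)=\phi_0+\int_0^tq\,ds$.
\end{definition}

\begin{theorem}\label{thm-local}
If $\mathscr O$ is small enough, there is $c_1>0$ such that, for $|U_0|\le c_1$, there exists a unique solution on $[0,2]$. For $0<t<2$ it is smooth in $t$ and $y$ with values in $\X_1$, and it solves \eqref{S1}-\eqref{S2} classically. Moreover,
\begin{equation}\label{local}
\sup_{0\le t\le2}|U(t)|+|U_{yy}(1)|\lesssim|U_0|.
\end{equation}
\end{theorem}

We prove this theorem in Subsection \ref{sub-local}, after studying the linear part.

\subsection{The linear operators}
Besides $A$, we need the one-dimensional operator
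\[
L:\V\to\V',\qquad Lf=f_{xx}-f_x+\beta^{-1}f(0)\hT''.
\]

\begin{lemma}\label{lem-res}
The following properties hold.
\begin{enumerate}[\rm (a)]
\item There is $\omega=\omega(r)$ such that $\|(\lambda-A)^{-1}\|_{\X_0\to\X_1}\lesssim1$ for $\Re\lambda\ge\omega$.
\item For every $\theta\in(0,1]$ there are $\e_\theta,C_\theta>0$ such that, for $\e\le\e_\theta$, the restriction of $A$ to the range of $P_\theta$ satisfies $\|(\lambda-A)^{-1}\|_{\X_0\to\X_1}\le C_\theta$ for $\Re\lambda\ge0$.
\item $\|(\lambda-L)^{-1}\|_{\V'\to\V}\lesssim1$ for $\Re\lambda\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\notin(-\infty,-1/4]$, let $X=\sqrt{1+4s}$ and $R_s=(s+D_x-D_{xx})^{-1}$. This operator is the convolution with $X^{-1}e^{(x-X|x|)/2}$. Therefore
\begin{equation}\label{ab}
(R_s\hT')(0)=b:=\frac2{X(X+1)},\qquad-(R_s\hT'')(0)=a:=\frac{X-1}{X(X+1)}.
\end{equation}
Let $\Re\lambda\ge0$ and $s=\lambda+k^2$. Then $\Re X\ge1$, and $R_s:\V_k'\to\V_k$ has norm at most $1$ by \eqref{form}.

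On the $k$-th mode, with hats omitted, the equation $(\lambda-A)(u,p)=(f,g)$ is equivalent to $u=R_s(f+q_1\hT''-ikp\hT')$ together with
\[
(\beta+a)q_1-ik(\gamma-b)p=(R_sf)(0),\qquad\lambda p-ikq_1=g.
\]
The determinant of this system is
\begin{equation}\label{m}
m(\lambda,k)=(\beta+a)\lambda+(\gamma-b)k^2,
\end{equation}
and
\[
mq_1=\lambda(R_sf)(0)+ik(\gamma-b)g,\qquad mp=ik(R_sf)(0)+(\beta+a)g.
\]
Hence, whenever $|m|\ge c(1+|\lambda|+k^2)$, we have
\[
(1+|k|)\big(|u|_{\V_k}+|q_1|\big)+(1+k^2)|p|\le C(c)\big((1+|k|)|f|_{\V_k'}+|g|\big),
\]
which is the required bound. Since $a,b\to0$ as $|s|\to\infty$, the lower bound on $|m|$ holds when $|\lambda|+k^2$ is large. This proves (a).

By compactness, (b) follows if $m\ne0$ for $\gamma=1$, $k\in\R\setminus\{0\}$ and $\Re\lambda\ge0$. In this case $Y=X^2+X-2=4s+X-1$ has positive real part, $1-b=Y/(X^2+X)\neq0$, and
\[
\frac m{1-b}=\Big(\beta+\frac{2\beta}Y+\frac1{X+2}\Big)\lambda+k^2.
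\]
The factor of $\lambda$ has positive real part. So $m=0$ would imply $\Re\lambda<0$.

Finally, $(\lambda-L)u=f$ means that $u=R_\lambda(f+\beta^{-1}u(0)\hT'')$, where $(\beta+a)u(0)=\beta(R_\lambda f)(0)$. The roots of $\beta X^2+(\beta+1)X-1$ are real and smaller than $1$. Thus $\beta+a$ does not vanish for $\Re\lambda\ge0$, and it tends to $\beta$ at infinity. This proves (c).
\end{proof}

We shall use the standard consequences of these bounds (see \cite[Chpt.~2]{lunardi}). The operators $A$ and $L$ are sectorial. In cases (b) and (c) the semigroup decays exponentially, both in the ambient space and in the domain. By Plancherel's theorem in time, on any interval $I=(t_0,t_1)$ we then have
\begin{align}
\|P_\theta W\|_{L^2(I;\X_1)}&\le C_\theta\big(|W(t_0)|+\|W_t-AW\|_{L^2(I;\X_0)}\big),\qquad\e\le\e_\theta,\label{MR-A}\\
\|f\|_{L^2(I;\V)}&\lesssim|f(t_0)|_\V+\|f_t-Lf\|_{L^2(I;\V')}.\label{MR-L}
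\end{align}
By (a), Estimate \eqref{MR-A} holds without $P_\theta$, for all $\e\le1/2$ and with a uniform constant, if $t_1-t_0\le2$.

For the long waves it is better to use $\phi$ than $p$. On the $k$-th mode of $(u,\phi)$, the linear part of the problem is the operator in $\V'\times\C$, with domain $\V\times\C$,
\[
B_k(u,\phi)=\big(u_{xx}-u_x-k^2u+q_1\hT''+k^2\phi\hT',\ q_1\big),\qquad q_1=\beta^{-1}(u(0)-\gamma k^2\phi).
\]
We compare it with the symbol of K--S, namely $\mu_k=\beta^{-1}(\e k^2-3k^4)$.

\begin{lemma}\label{lem-low}
There is $\theta_0\in(0,1]$ such that, for $|k|\le\theta_0$ and $t\ge0$, the second component of $e^{tB_k}(f,g)$ equals
\begin{equation}\label{low}
e^{\lambda_kt}\big(g+\beta^{-1}\la f,\hT\ra+k^2\pi_k(f,g)\big)+O\big(e^{-ct}(|f|_{\V'}+k^2|g|)\big).
\end{equation}
Here the $\pi_k$ are uniformly bounded functionals on $\V'\times\C$, and
\begin{equation}\label{disp}
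\lambda_k=\mu_k+\beta^{-1}(10k^6-4k^2\mu_k)+O\big(k^4(\e+k^2)^2\big).
\end{equation}
Moreover, for every $S>0$ and $0\le t\le S/\e^2$,
\begin{equation}\label{compare}
|e^{\lambda_kt}|\le C_Se^{-ck^4t},\qquad|e^{\lambda_kt}-e^{\mu_kt}|\le C_Sk^2e^{-ck^4t}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{id2} with $p=0$, we have $\la\hT'',\hT\ra=0$ and $\la Lu,\hT\ra=-u(0)$. Hence $B_0$ is $\operatorname{diag}(L,0)$ in the coordinates $(u,\phi+\beta^{-1}\la u,\hT\ra)$. The difference $B_k-B_0$ is a bounded operator of norm $O(k^2)$. We expand the resolvent of $B_k$ in a Neumann series, on a small circle around $0$ and in the region between this circle and a sectorial contour lying in $\{\Re\lambda\le-c\}$. For small $k$ we find a simple eigenvalue $\lambda_k=O(k^2)$, with spectral projection $\Pi_k=\Pi_0+O(k^2)$, and $\|e^{tB_k}(I-\Pi_k)\|\lesssim e^{-ct}$. Since $\Pi_0(f,g)=(0,g+\beta^{-1}\la f,\hT\ra)$, Formula \eqref{low} follows.

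As in the previous proof, the eigenvalue solves $m(\lambda_k,k)=0$. From \eqref{ab}, $a=s+O(s^2)$ and $b=1-3s+10s^2+O(s^3)$. Inserting these in \eqref{m}, we get first $\lambda_k=O(k^2(\e+k^2))$ and then
\[
\beta\lambda_k=\e k^2-3k^4-4k^2\lambda_k+10k^6+O\big(k^4(\e+k^2)^2\big),
\]
which yields \eqref{disp}. If $\theta_0$ is small, then $\Re\lambda_k$ and $\mu_k$ are at most $C\e^2-2ck^4$, and $|\lambda_k-\mu_k|\lesssim k^2(\e^2+k^4)$. This gives \eqref{compare}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-local}}\label{sub-local}
The difference $W$ of two solutions satisfies $|W_t-AW|_{\X_0}\le c|W|$, where $c$ is as small as we wish if $\mathscr O$ is small. Uniqueness follows from \eqref{MR-A} on intervals of length at most $2$.

Let $E(\X)$ be the space of all $f\in C([0,2];\X)$ such that
\[
\sup_{0<s<t\le2}s^{1/2}(t-s)^{-1/2}\|f(t)-f(s)\|_\X<\infty,
\]
and let $\mathbb E=\{U\in E(\X_1):U_t\in E(\X_0)\}$. For a densely defined sectorial operator $A$ with domain $\X_1$, the map $U\mapsto(U_t-AU,U(0))$ is an isomorphism from $\mathbb E$ onto $E(\X_0)\times\X_1$ (see \cite[Sects.~4.3 and 8.1]{lunardi}). The norm of its inverse is uniformly bounded, by Lemma \ref{lem-res}(a).

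Following Angenent \cite{angenent}, we consider the problem with parameters
\[
U_t=\sigma_1F(U)+\sigma_2U_y,\qquad U(0)=U_0.
\]
Composition with $F$ is smooth from a ball of $E(\X_1)$ into $E(\X_0)$. For $(\sigma_1,\sigma_2,U_0)$ in a fixed neighbourhood of $(1,0,0)$, the contraction principle therefore gives a solution $\mathscr U(\sigma_1,\sigma_2,U_0)\in\mathbb E$. It depends smoothly on its arguments, with uniformly bounded derivatives, and it vanishes for $U_0=0$. Put $U=\mathscr U(1,0,U_0)$. By uniqueness, $\mathscr U(\sigma_1,\sigma_2,U_0)(t)$ is the translate of $U(\sigma_1t)$ by $\sigma_2t$ in $y$. Differentiating with respect to the parameters gives the smoothness in $(t,y)$. It also gives $t^2U_{yy}=D_{\sigma_2}^2\mathscr U(1,0,U_0)=O(|U_0|)$, whence \eqref{local}. Finally, solving \eqref{eq-T} for $T_{xx}$ shows that $T$ is smooth up to $x=0$ on either side and satisfies the jump condition. \qed

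\section{A priori estimates}\label{sect-apriori}
We define the dissipation of a solution by
\begin{equation}\label{def-d}
d(t)=|U_{yy}|+\|v\|_\V+\sqrt\e\,\|p_y\|.
\end{equation}
The next theorem is the core of the paper. The essential point is that $c_2$ depends neither on $\e$ nor on $\ell$.

\begin{theorem}\label{thm-apriori}
There is $c_2\in(0,c_1]$ such that, if $\e\le c_2$ and $U$ is a solution on $[0,t_*]$, $t_*\ge1$, with $|U|\le c_2$, then
\[
\sup_{0\le t\le t_*}|U(t)|^2+\int_1^{t_*}d^2\,dt\le Ce^{C\e^2t_*}|U_0|^2.
\]
\end{theorem}

Three lemmata are needed. In them $t\ge1$, and $M$ is a small number such that $|U(t)|\le M$.

\begin{lemma}\label{lem-elem}
If $f=f(U)$ is one of $w$, $v$, $z$, then
\begin{equation}\label{chain}
f_{yy}=f'(0)U_{yy}+O(M|U_{yy}|)
\end{equation}
in $H^1$, respectively $H^1(\V)$. Moreover,
\begin{gather}
\|w\|_{H^1}+\|v\|_{H^1(\V)}+\|z\|_{H^1(\V)}\lesssim M,\qquad\|p_y\|_{H^2}^2\le Md,\label{el1}\\
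\|w\|_{H^2}+\|v\|_{H^2(\V)}+\|z_y\|_\V\lesssim d,\qquad|U|\lesssim\|p\|+d,\label{el2}\\
\|\beta Jw-v|_0\|\lesssim(M+\sqrt\e)\,d.\label{el3}
\end{gather}
Finally, let $G$ be a fixed smooth function of $p$ with values in $\R$ or $\V$. Then, up to errors $O(Md)$ in $L^2$ or $L^2(\V)$,
\begin{equation}\label{el4}
(Gp_y)_y\simeq G(0)p_{yy},\qquad(Gp_y)_{yy}\simeq G(0)p_{yyy},\qquad(Gp_y)_t\simeq G(0)w_{yy}.
\end{equation}
\end{lemma}

\begin{proof}
Each $f$ is a smooth function of $U\in\mathscr O$ with values in $H^1$ or $H^1(\V)$, which vanishes at $0$ and commutes with translations. Hence $f_{yy}=f'(U)U_{yy}+f''(U)(U_y,U_y)$, and \eqref{interp} gives \eqref{chain} and \eqref{el1}.

By \eqref{eq-wv}, $\|w\|\lesssim\|v\|_\V+\e\|p_y\|\lesssim d$ and
\begin{equation}\label{w-exp}
\beta w=v|_0-\e\kappa+O(w^2).
\end{equation}
With \eqref{chain}, this proves the bounds for $w$ and $v$ in \eqref{el2}, and also \eqref{el3}.

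The first two formulae in \eqref{el4} follow from Leibniz' rule, because $\|p_y^2\|\lesssim Md$. For the third one, we use in addition that, by \eqref{kin}, $p_tp_y=O(Md)$ and
\[
p_{ty}=-J^{-3}p_y^2-\frac pJp_{yy}+(Jw)_{yy}=w_{yy}+O(Md).
\]
The bound for $z_y=v_y-(\kappa h)_y$ now follows. Lastly, $|U|\lesssim\|p\|+\|u\|_\V+|U_{yy}|$, and $\|u\|_\V\lesssim\|p\|+\|p_y\|+\|v\|_\V\lesssim\|p\|+d$ by \eqref{ansatz}.
\end{proof}

\begin{lemma}\label{lem-v}
The remainder solves $v_t-Lv=D_yf_1+f_2$, where
\[
\|f_1\|_\V\lesssim d,\qquad\|D_yf_1\|_\V\lesssim|U_{yy}|,\qquad\|f_2\|_{\V'}\lesssim(M+\sqrt\e)\,d.
\]
\end{lemma}

\begin{proof}
We examine \eqref{eq-z} in $L^2(\V')$. By \eqref{el4} and $\Theta_p(\cdot,0)=0$,
\[
z_t=v_t-h_0w_{yy}+O(Md),\qquad u_{yy}=z_{yy}+(\Theta_pp_y)_y=z_{yy}+O(Md).
\]
By \eqref{el2} and \eqref{el3}, $\A_pv-Jw(\Theta_x-\delta)=-Lv+O((M+\sqrt\e)d)$. The terms $\Theta_p(Jw)_y$, $Jwz_x$, $pz_{xy}$ and $p_yz_x=p_yv_x-p_y\kappa h_x$ are all $O(Md)$. The assertion follows with $f_1=h_0w_y+z_y$, by \eqref{chain} and \eqref{el2}.
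\end{proof}

The most delicate estimate concerns the length of the front. Since $\|\kappa\|$ is not controlled by $d$ uniformly in $\e$, a product $\kappa\cdot O(Md)$ is not an admissible error. We must therefore use the exact identity \eqref{solv}.

\begin{lemma}\label{lem-length}
Let $d_1=Md+\|p_{yyy}\|+\|w_y\|+\|w_{yy}\|$. There is a functional $\mathscr C(U)$, with $|\mathscr C(U)|\lesssim|U|\,\|p_y\|$, such that
\[
\frac d{dt}\Big(\beta\int(J-1)+\mathscr C(U)\Big)+3\|p_{yy}\|^2\le C\big(\e\|p_y\|^2+d\,d_1\big).
\]
\end{lemma}

\begin{proof}
We write $f\equiv g$ if $f-g$ is the sum of a term $O(d\,d_1)$ and of the time derivative of a functional which is $O(|U|\,\|p_y\|)$. In particular $O(Md^2)\equiv0$. The letters $G$, $G_1$, $G_2$ denote smooth real functions of $p$.

\emph{Step 1.} We claim that, for every $G$,
\begin{equation}\label{nf}
\int Gp_y^3\equiv0,\qquad\int Gp_yp_{yy}\equiv0,\qquad\int Gp_y^2p_t\equiv0.
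\end{equation}
Let $G_1=J^3G$. Integrating by parts and using \eqref{kin}, we get
\begin{align*}
\frac d{dt}\int G_1p_y^2&=-\int(G_1'p_y^2+2G_1p_{yy})p_t\\
&=\int(G_1p_y^2)_y\frac pJ-\int(G_1'p_y^2+2G_1p_{yy})(Jw)_y=-\int Gp_y^3+O(d\,d_1),
\end{align*}
because $\|(Jw)_y\|\lesssim d_1$. This is the first relation. The second integral in \eqref{nf} equals $-\frac12\int G'p_y^3$, and the third equals $-\int(Gp/J)p_y^3+O(Md^2)$. The claim is proved.

\emph{Step 2.} By \eqref{kin}, $\frac d{dt}\int J=\int(p/J)p_t=-\int\kappa Jw$. Hence, by \eqref{w-exp} and \eqref{solv},
\[
\beta\frac d{dt}\int J=\e\int J\kappa^2+O(Md^2)+\mathscr I_1+\dots+\mathscr I_5,
\]
where
\begin{gather*}
\mathscr I_1=\int\la z_t,\kappa\zeta\ra,\qquad\mathscr I_2=-\int\la u_{yy},\kappa\zeta\ra,\qquad\mathscr I_3=\int\la\Theta_p,\kappa\zeta\ra(Jw)_y,\\
\mathscr I_4=\int(p_y-Jw)\la z_x,\kappa\zeta\ra,\qquad\mathscr I_5=2\int\la z_{xy},p\kappa\zeta\ra.
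\end{gather*}
Both $\kappa h$ and $\kappa\zeta$ are products of $p_y$ with a smooth $\V$-valued function of $p$, so \eqref{el4} applies to them.

For the first term we write
\[
\mathscr I_1=\frac d{dt}\int\la z,\kappa\zeta\ra-\int\la v,(\kappa\zeta)_t\ra+\int\la\kappa h,(\kappa\zeta)_t\ra.
\]
The second integral is $O(d\,d_1)$ by \eqref{el4}. The last integrand has the form $(G_1p_y^2)_t+G_2p_y^2p_t$. Thus $\mathscr I_1\equiv0$ by \eqref{nf}.

Since $u=\Theta-\hT-\kappa h+v$, integration by parts gives
\[
\mathscr I_2=\int\la\Theta_pp_y,(\kappa\zeta)_y\ra-\int\la(\kappa h)_y,(\kappa\zeta)_y\ra-\int\la v,(\kappa\zeta)_{yy}\ra.
\]
The first integrand has the form $G_1p_y^3+G_2p_yp_{yy}$. By \eqref{el4}, the second integral is $\la h_0,\hT\ra\|p_{yy}\|^2+O(Md^2)$ and the third is $O(d\,d_1)$. Thus $\mathscr I_2\equiv-3\|p_{yy}\|^2$.

Next, $\mathscr I_3=-\int\la\Theta_p,\kappa\zeta\ra_yJw=O(Md^2)$, by \eqref{el4} and $\Theta_p(\cdot,0)=0$.

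In $\mathscr I_4$ we insert $z_x=v_x-\kappa h_x$. One of the four resulting terms has the form $\int Gp_y^3$. The other three are bounded by a multiple of
\[
\|p_y^2\|\big(\|v\|_\V+\|w\|\big)+\|p_y\|_\infty\|w\|\,\|v\|_\V\lesssim Md^2.
\]
Thus $\mathscr I_4\equiv0$. Finally,
\[
\mathscr I_5=-2\int\la v_x,(p\kappa\zeta)_y\ra+2\int\la\kappa h_x,(p\kappa\zeta)_y\ra.
\]
The first integral is $O(Md^2)$ by \eqref{el4}, and the second integrand has the form $G_1p_y^3+G_2p_yp_{yy}$. Thus $\mathscr I_5\equiv0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-apriori}$]
Let $I=(1,t_*)$. A subscript $I$ on a norm means that we also take the $L^2(I)$ norm in time. Set
\[
M_0=|U_0|,\qquad M=\sup_{[0,t_*]}|U|,\qquad\mathscr D=\|d\|_{L^2(I)},\qquad K=M+\mathscr D.
\]
Let $\theta\in(0,1]$, to be chosen below, and suppose that $\e\le\min\{\theta^2,\e_\theta\}$. Only the constants called $C_\theta$ depend on $\theta$.

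\emph{Step 1: short waves.} The function $W=U_{yy}$ satisfies
\[
W_t-AW=(F'(U)-A)W+F''(U)(U_y,U_y)=O(Md)\quad\text{in }\X_0.
\]
Also, $|U_t-AU|_{\X_0}\lesssim M^2$. By \eqref{MR-A}, \eqref{local} and the exponential decay of $e^{tA}P_\theta$,
\begin{equation}\label{high}
|P_\theta U_{yy}|_I+\sup_{[0,t_*]}|P_\theta U|_{\X_0}\le C_\theta(M_0+MK).
\end{equation}
We claim that, with a larger $C_\theta\ge1$,
\begin{equation}\label{small}
\|d_1\|_{L^2(I)}+\|v_{yy}\|_{\V,I}+\sup_{[0,t_*]}\|p_y\|\lesssim\Sigma:=\theta K+C_\theta(M_0+MK).
\end{equation}
Indeed, each of $p_{yyy}$, $w_y$, $w_{yy}$, $v_{yy}$, $p_y$ is the $y$-derivative of a function which is $O(K)$ in the relevant norm. So the modes $|k|\le\theta$ contribute $O(\theta K)$. For the other modes we use \eqref{high} and \eqref{chain}, where $f'(0)$ commutes with $P_\theta$, together with
\[
\|P_\theta w_y\|\le\theta^{-1}\|P_\theta w_{yy}\|,\qquad\|P_\theta p_y\|\le\theta\|p_{yy}\|+\theta^{-1}\|P_\theta p\|.
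\]

\emph{Step 2: the temperature.} We have $|U_{yy}-P_\theta U_{yy}|\lesssim\|p_{yy}\|+\|u_{yy}\|_\V$, and $\|u_{yy}\|_\V\lesssim\|v_{yy}\|_\V+d_1$ by \eqref{el4}. Hence $|U_{yy}|_I\lesssim\|p_{yy}\|_I+\Sigma$. Lemma \ref{lem-v} and \eqref{MR-L} give
\[
\|v\|_{\V,I}\lesssim M_0+|U_{yy}|_I+(M+\sqrt\e)\mathscr D.
\]
Since $\sqrt\e\le\theta$, we conclude that
\begin{equation}\label{D}
\mathscr D\lesssim\|p_{yy}\|_I+\sqrt\e\,\|p_y\|_I+\Sigma.
\end{equation}

\emph{Step 3: the front.} We integrate the inequality of Lemma \ref{lem-length} from $t=1$. As $p^2/3\le J-1\le p^2/2$, Estimate \eqref{small} gives
\[
\sup_I\|p\|^2+\|p_{yy}\|_I^2\lesssim M_0^2+\e\|p_y\|_I^2+K\Sigma.
\]
Now $\e\|p_y\|_I^2\le\e\|p\|_I\|p_{yy}\|_I$. By Young's inequality and \eqref{D},
\[
\sup_I\|p\|^2+\mathscr D^2\lesssim M_0^2+\e^2\|p\|_I^2+K\Sigma+\Sigma^2.
\]
For $t\le2$ we have $|U(t)|\lesssim M_0$. For $t\ge2$, Estimate \eqref{local}, applied from each $s\in[t-1,t]$, and \eqref{el2} give
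\[
|U(t)|^2\lesssim\int_{t-1}^t|U(s)|^2ds\lesssim\sup_I\|p\|^2+\mathscr D^2.
\]
Therefore $K^2\lesssim M_0^2+\e^2\|p\|_I^2+\Sigma^2$. We first fix $\theta$, and then $c_2$, so small that the terms of $\Sigma$ containing $K$ are absorbed in the left-hand side. We obtain
\[
K^2\le CM_0^2+C\e^2\int_0^{t_*}|U|^2dt.
\]
The same inequality holds on every shorter interval, and Gronwall's lemma concludes the proof.
\end{proof}

\section{Global existence and proof of the main result}\label{sect-main}
In this section $\ell\ge\e^{-1/2}$, that is, $\ell_0\ge1$.

\subsection{Decay to the K--S scale}
Theorem \ref{thm-apriori} allows a slow growth. We now show that solutions above the K--S scale actually decay.

\begin{prop}\label{prop-decay}
There are constants $\Gamma\ge4$ and $c_3>0$ with the following property. Suppose that $\e\le c_2$, $|U_0|\le M\le c_3$ and
\[
t_*:=\Gamma^3\ell^2M^{-4/5}\le\e^{-2}.
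\]
Then the solution exists on $[0,1+t_*]$, where $|U|\le CM\le c_2$, and $|U(t)|\le M/2$ for some $t\in I:=[1,1+t_*]$.
\end{prop}

\begin{proof}
The implied constants in this proof do not depend on $\Gamma$. If $c_3$ is small, Theorems \ref{thm-local} and \ref{thm-apriori} and a continuation argument give existence on $[0,1+t_*]$, with
\[
\sup|U|+\|d\|_{L^2(I)}\lesssim M.
\]
Set $\rho=\Gamma M^{-2/5}$, so that $t_*=\Gamma\ell^2\rho^2$. From $t_*\le\e^{-2}$ and $\e\ell^2\ge1$ we get $2\rho\le\e^{-1/2}\le\ell$. If $c_3\le\Gamma^{-5/3}$, we also have $M\le1/\rho$. Hence $M+\sqrt\e\le2/\rho$.

Let $\chi$ be a smooth nonnegative function with support in $[-1,1]$ and integral $1$. Denote by $f^\rho$ the convolution of $f$ with $\rho^{-1}\chi(\cdot/\rho)$. Then $\|f^\rho\|_\infty\lesssim\rho^{-1/2}\|f\|$ and $\|(f_y)^\rho\|_\infty\lesssim\rho^{-3/2}\|f\|$.

\emph{Step 1.} We claim that
\begin{equation}\label{w-moll}
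\int_I\|(Jw)^\rho\|_\infty dt\lesssim t_*^{1/2}\rho^{-3/2}M.
\end{equation}
By Lemma \ref{lem-v}, $v=e^{(t-1)L}v(1)+D_yv_1+v_2$, where $v_j$ solves $D_tv_j-Lv_j=f_j$ and vanishes at $t=1$. By \eqref{MR-L}, $\|v_1\|_{\V,I}\lesssim M$ and $\|v_2\|_{\V,I}\lesssim M/\rho$. By \eqref{el3}, $\|\beta Jw-v|_0\|_I\lesssim M/\rho$. These three terms give contributions as in \eqref{w-moll}, by the Cauchy-Schwarz inequality. The exponentially decaying term contributes $O(\rho^{-1/2}M)$, which is admissible because $\rho\le t_*^{1/2}$.

\emph{Step 2.} Consider the Lipschitz function
\[
Z(t)=\max_y\phi^\rho(t,y)-\frac1\ell\int\phi(t,\cdot).
\]
It satisfies $0\le Z\le\|p\|_{L^1}\lesssim\ell^{1/2}M$. Let $Z$ be differentiable at $t$, and let $y_*$ be a maximum point of $\phi^\rho(t,\cdot)$. Then
\[
Z'(t)=q^\rho(t,y_*)-\frac1\ell\int q,\qquad q=-(J-1)+Jw.
\]
Since $p^\rho(t,y_*)=0$, the function $p(t,\cdot)$ vanishes somewhere in $[y_*-\rho,y_*+\rho]$. On this interval we thus have $J-1\le p^2/2\le\rho\|p_y\|^2\le\rho\|p\|d$. The mean of $Jw$ equals that of $(Jw)^\rho$. Therefore
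\[
\frac{\|p\|^2}{3\ell}\le\frac1\ell\int(J-1)\le Z'+\rho\|p\|d+2\|(Jw)^\rho\|_\infty.
\]
We apply Young's inequality, integrate over $I$ and use \eqref{w-moll}. This gives
\[
\frac1{t_*}\int_I\|p\|^2dt\lesssim\frac{\ell^{3/2}M}{t_*}+\frac{\ell^2\rho^2M^2}{t_*}+\frac{\ell M}{t_*^{1/2}\rho^{3/2}}\lesssim\frac{M^2}\Gamma+\frac M{\rho^{5/2}}\lesssim\frac{M^2}\Gamma,
\]
where we used $\rho\le\ell$. Since $t_*\ge\Gamma$, the mean of $d^2$ over $I$ obeys the same bound. By \eqref{el2}, so does the mean of $|U|^2$. It suffices to fix $\Gamma$ large, and then $c_3$ small.
\end{proof}

\subsection{The equation for the front}
Let $\mu$ be the Fourier multiplier with symbol $\mu_k$, and set
\[
\tri f^2=\e\|f\|^2+\|f_y\|^2.
\]
If $f(y)=\e g(\sqrt\e\,y)$, then $\tri f=\e^{5/4}\|g\|_{H^1(0,\ell_0)}$. Let $\phi_{\rm lin}$ be the front of the linearized problem, whose $k$-th mode is the second component of $e^{tB_k}(\hat u_0(k),\hat\phi_0(k))$.

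\begin{prop}\label{prop-front}
Let $R,S\ge1$ and $\e\le\min\{c_2,\theta_0^2,\e_{\theta_0}\}$. Let $U$ be a solution on $[0,S/\e^2]$ such that $|U|\le c_2$ and $|U_0|\le R\e^{5/4}$. Then, on this interval,
\begin{equation}\label{mild}
\phi(t)=e^{t\mu}\phi_0-\frac12\int_0^te^{(t-s)\mu}p(s)^2ds+E_1(t)+E_2(t),
\end{equation}
where $E_1=\phi_{\rm lin}-e^{t\mu}\phi_0$ and, with $C=C(r,R,S)$,
\[
\tri{E_1}\le C\big(\tri{\phi_0''}+\tri{u_0}\big),\qquad\tri{E_2}\le C\e^{-1/4}|U_0|^2.
\]
\end{prop}

\begin{proof}
Here the constants may depend on $R$ and $S$. By Theorem \ref{thm-apriori}, both $\sup|U|$ and $\|d\|_{L^2(1,S/\e^2)}$ are at most $M:=C|U_0|$. We regard \eqref{mild} as the definition of $E_2$.

\emph{Step 1: the modes $|k|>\theta_0$.} Let $P=P_{\theta_0}$. On the range of $P$ we have $\tri f\lesssim\|f_y\|$, and both $e^{tA}$ and $e^{t\mu}$ decay exponentially. Hence
\begin{gather*}
\tri{PE_1}\lesssim|PU_0|_{\X_0}\lesssim\|D_yu_0\|+\|\phi_0'''\|,\\
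\tri{PE_2}\lesssim\sup|F(U)-AU|_{\X_0}+\sup\|p^2\|_{H^1}\lesssim M^2.
\end{gather*}

\emph{Step 2: the nonlinear terms.} Put $g=q-q_1+p^2/2$. By \eqref{system}, the pair $(u,\phi)$ solves the linearized problem with the source
\begin{equation}\label{source}
\frac{p^2}2\,(\hT'',-1)+(g\hT''+N,\ g).
\end{equation}
We claim that $\mathscr N(t)=\|g\|_{L^1}+\|N\|_{L^1(\V')}+\|(p^2)_{yy}\|_{L^1}$ satisfies
\begin{equation}\label{N}
\|\mathscr N\|_{L^2(0,S/\e^2)}\lesssim M^2.
\end{equation}
By \eqref{kin} and \eqref{eq-w}, $|g|\lesssim p^4+p_y^2+w^2$. Therefore
\[
\mathscr N\lesssim\big(\|p^2\|+\|p_y\|+\|w\|+\|u\|_\V\big)^2+\|p\|\big(\|u_y\|_\V+\|p_{yy}\|\big).
\]
For $t\le1$ this is $O(M^2)$. For $t\ge1$, Lemma \ref{lem-elem} shows that $\|p_y\|$, $\|w\|$ and $\|v\|_\V$ are $O(\sqrt{Md})$. By \eqref{ansatz} we then have $\|u\|_\V\lesssim M^2+\sqrt{Md}$ and $\|u_y\|_\V\lesssim M\sqrt{Md}+d$. Thus $\mathscr N\lesssim M^4+Md$. Since $M^2\lesssim\e$, Estimate \eqref{N} follows.

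\emph{Step 3: the modes $|k|\le\theta_0$.} By Lemma \ref{lem-low},
\[
|\hat E_1(t,k)|\lesssim k^2|\hat\phi_0(k)|+|\hat u_0(k)|_\HH,
\]
which completes the estimate of $E_1$. Next we apply the same lemma to the source \eqref{source}. Since $\la\hT'',\hT\ra=0$ and $k^2|\widehat{p^2}|\le\mathscr N$, we get
\[
|\hat E_2(t,k)|\lesssim\int_0^te^{-ck^4(t-s)}\mathscr N(s)\,ds+\int_0^te^{-c(t-s)}|\widehat{p^2}(s,k)|\,ds.
\]
The second integral contributes $O(\sup\|p^2\|)=O(M^2)$ to $\tri{E_2}$. By \eqref{N}, the first one is $O(M^2\min\{k^{-2},\e^{-1}\})$. Its contribution to $\tri{E_2}^2$ is therefore at most a multiple of
\[
\frac{M^4}\ell\sum_k\frac1{\e+k^2}\le M^4\Big(\frac1{\e\ell}+\frac1{2\sqrt\e}\Big)\lesssim M^4\e^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Main Theorem}
We use the following facts on K--S with period $\ell_0$ (see \cite{CEES,goodman} and \cite[Chpt.~III]{temam}). For data in $H^1$, Equation \eqref{KS} has a unique global solution, continuous with values in $H^1$. The norm $\|\Phi_\eta\|$ is bounded for all times in terms of $\beta$, $\ell_0$ and its initial value. The semiflow defined by $\Phi_\eta$ on the functions of $L^2$ with zero mean has a global attractor $\mathscr G$, which attracts bounded sets.

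We fix $c_0\le c_3$ so small that $c_0^2\le\min\{c_2,\theta_0^2,\e_{\theta_0}\}$ and $\Gamma^{15/4}c_0^{3/2}\le1$. The assumptions of the theorem give $\e\le c_0^2$ and $\e\ell\le c_0$.

\smallskip
\emph{Proof of} (i). Set
\[
M_*=(\Gamma^3\e^2\ell^2)^{5/4}\le c_0,\qquad M_j=\max\{2^{-j}c_0,M_*\},\quad j\ge0.
\]
The condition on $t_*$ in Proposition \ref{prop-decay} means exactly that $M\ge M_*$. Applying that proposition repeatedly, we find times $0=t_0<t_1<\dots$ such that
\[
|U(t_j)|\le M_j,\qquad1\le t_{j+1}-t_j\le2\Gamma^3\ell^2M_j^{-4/5},
\]
and $|U|\le CM_j\le c_2$ on $[t_j,t_{j+1}]$. So the solution is global. Let $t\in[t_j,t_{j+1}]$. Either $M_j=M_*$, or summing a geometric series gives $t\lesssim\ell^2M_j^{-4/5}$. In both cases $M_j\lesssim(\ell^2(\e^2+t^{-1}))^{5/4}$. This is \eqref{universal}.

\smallskip
\emph{Proof of} (ii). We may assume that $\tau_*\le1$. The constants may now depend on $\ell_0$ and $\tau_*$. Let $\Lambda=-\beta^{-1}(3D_\eta^4+D_\eta^2)$. We claim that, for every $\tau_1\ge\tau_*$ and $\tau\in[\tau_1,\tau_1+1]$,
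\begin{equation}\label{window}
\psi(\tau)=e^{(\tau-\tau_1)\Lambda}\psi(\tau_1)-\frac12\int_{\tau_1}^\tau e^{(\tau-s)\Lambda}\psi_\eta(s)^2ds+O(\e)\quad\text{in }H^1(0,\ell_0).
\end{equation}

Let $t'=(\tau_1-\tau_*/2)/\e^2$. By (i), $|U|\lesssim\e^{5/4}$ on $[t',\infty)$. We first find $t''\in[t',\tau_1/\e^2]$ such that
\begin{equation}\label{prepared}
\tri{p_y(t'')}+\tri{u(t'')}\lesssim\e^{9/4}.
\end{equation}
If $\e^2>\tau_*/4$, any $t''$ will do. Otherwise, $[t'+1,\tau_1/\e^2]$ has length at least $\tau_*/(4\e^2)$. Theorem \ref{thm-apriori}, applied from the time $t'$, then gives a point $t''$ of this interval where $d\lesssim\e^{9/4}$. By \eqref{def-d}, \eqref{ansatz} and \eqref{el2}, $\tri{p_y}+\tri u\lesssim d+|U|^2$. So \eqref{prepared} holds.

We apply Proposition \ref{prop-front} from the time $t''$, with $S=2$, and pass to the variables \eqref{scaling}. This gives \eqref{window} on $[\e^2t'',\tau_1+1]$, with $\tau_1$ replaced by $\e^2t''$ and with an error $\mathscr E(\tau)=O(\e)$. Then \eqref{window} itself holds, with the error $\mathscr E(\tau)-e^{(\tau-\tau_1)\Lambda}\mathscr E(\tau_1)$.

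Now let $\tau_1\ge\tau_0$ and $D(\tau)=\|\psi(\tau)-\Phi(\tau)\|_{H^1}$. The function $\Phi$ satisfies \eqref{window} without error. The norms $\|\psi_\eta\|$ and $\|\Phi_\eta\|$ are uniformly bounded on $[\tau_0,\infty)$, so $\|\psi_\eta^2-\Phi_\eta^2\|_{L^1}\lesssim D$. By Parseval's identity, $\|e^{s\Lambda}\|_{L^1\to H^1}\lesssim s^{-3/8}$ for $0<s\le1$. Hence
\[
D(\tau)\lesssim D(\tau_1)+\e+\int_{\tau_1}^\tau(\tau-s)^{-3/8}D(s)\,ds,\qquad\tau\in[\tau_1,\tau_1+1].
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{henry} yields $D\le C(D(\tau_1)+\e)$ on this interval. Since $D(\tau_0)=0$, iterating over $\tau_1=\tau_0,\tau_0+1,\dots$ proves \eqref{error}.

\smallskip
\emph{Proof of} (iii). The data satisfy $|U_0|\lesssim R\e^{5/4}$ and $\tri{\phi_0''}+\tri{u_0}\lesssim R\e^{9/4}$. By Theorem \ref{thm-apriori}, $\|\psi_\eta\|$ is bounded for $\tau\le1$. By Proposition \ref{prop-front}, Formula \eqref{window} holds for $\tau_1=0$. It also holds for $\tau_1\ge1$, as shown above. We conclude as before.

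\smallskip
\emph{Proof of} (iv). The constants may depend on $\ell_0$, $k_1$ and $\Upsilon$, but not on $\sigma\in(0,1]$. Let $\mathscr E_j=E_j/\e$, regarded as functions of $(\tau,\eta)$. For $\tau\le1$, Proposition \ref{prop-front} gives $\mathscr E_1=O(\sigma\e)$ and $\mathscr E_2=O(\sigma^2\e)$ in $H^1$. Also $\|\psi_\eta\|\lesssim\sigma$ by Theorem \ref{thm-apriori}. The Gronwall argument above gives $D\lesssim\sigma\e$, so that $\|\psi_\eta^2-\Phi_\eta^2\|_{L^1}\lesssim\sigma^2\e$. Therefore
\begin{equation}\label{sharp}
\psi-\Phi=\mathscr E_1+O(\sigma^2\e)\quad\text{in }H^1,\qquad0\le\tau\le1.
\end{equation}
Set $\Lambda_1=\beta^{-1}(k_1^2-3k_1^4)<0$ and $\Lambda_2=\beta^{-1}(10k_1^6-4k_1^2\Lambda_1)>0$. We apply \eqref{low} and \eqref{disp} with $k=\sqrt\e\,k_1$. For $\tau\in[1/2,1]$, the Fourier coefficient of $\mathscr E_1(\tau)$ with wave number $k_1$ is
\[
\frac{\sigma\ell_0}2\,\e\,e^{\Lambda_1\tau}\big(b_\e+\Lambda_2\tau+O(\e)\big),
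\]
where $b_\e$ is bounded and independent of $\tau$. At $\tau=1/2$ or at $\tau=1$ we have $|b_\e+\Lambda_2\tau|\ge\Lambda_2/4$. By \eqref{sharp},
\[
\sup_{\tau\le1}\|\psi-\Phi\|_\infty\ge(c\sigma-C\sigma^2)\e
\]
for small $\e$. This proves (iv), and completes the proof of the Main Theorem. \qed

\begin{cor}\label{cor-attr}
Fix $\ell_0\ge1$ and $\sigma>0$. There are $\e_1,S>0$ such that, for $\e\le\e_1$, every solution with $|U_0|\le c_0$ satisfies
\[
\operatorname{dist}_{L^2}(\psi_\eta(\tau),\mathscr G)\le\sigma,\qquad\tau\ge S+1.
\]
\end{cor}

\begin{proof}
By \eqref{universal}, all the functions $\psi_\eta(\tau)$ with $\tau\ge1$ lie in one bounded set of $L^2$, and they have zero mean. Choose $S$ so that the K--S semiflow at time $S$ maps this set into the $\sigma/2$-neighbourhood of $\mathscr G$. Then apply \eqref{error} with $\tau_*=1$ and $\tau_0=\tau-S$.
\end{proof}

\appendix
\section{The quasi-steady, weakly nonlinear model}\label{app}
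In our notation, the problem studied in \cite{BHL} is
\begin{equation}\label{qs}
u_x-\Delta u=(q+p^2)\hT''-p_y\hT',\qquad u|_0=-\gamma p_y+q+\frac12p^2.
\end{equation}
The first equation determines $u$ from the front. Let $a$ and $b$ be given by \eqref{ab} with $s=k^2$. Eliminating $u$, we recover the front equation of \cite{BHL09}:
\begin{equation}\label{qs-front}
\phi_t=\Omega\phi-G(p^2),\qquad\Omega_k=-\frac{k^2(\gamma-b)}{1+a},\qquad G_k=\frac{1/2+a}{1+a}.
\end{equation}

\begin{theorem}\label{thm-qs}
Assertions {\rm(i)-(iii)} of the Main Theorem hold for Problem \eqref{qs}, with $\beta=1$, with $|U|$ replaced by $\|\phi_y\|_{H^2}$, and with no initial temperature prescribed.
\end{theorem}

\begin{proof}
We take $U=p$, $\X_1=H^2$, $\X_0=L^2$ and $d=\|p_{yy}\|+\sqrt\e\,\|p_y\|$, and we check the four results on which the proof of (i)-(iii) rests. Note that $0\le a\le\min\{k^2,1\}$, that $1/2\le G_k\le1$, and that $1-b$ is comparable to $k^2/(1+k^2)$.

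\emph{Theorem $\ref{thm-local}$.} The operator $\Omega$ is self-adjoint and bounded above in $L^2$, with domain $H^2$. The map $p\mapsto G(p^2)_y$ is a bounded quadratic map from $H^2$ into $L^2$. So the same proof applies.

\emph{Theorem $\ref{thm-apriori}$.} The quantity $Q=\int(pG^{-1}p+p_{yy}G^{-1}p_{yy})$ is comparable to $\|p\|_{H^2}^2$. Since $\int p(p^2)_y=0$ and $\int p_{yy}(p^2)_{yyy}=5\int p_yp_{yy}^2$, we have
\[
\frac12Q'=\frac1\ell\sum_kG_k^{-1}\Omega_k(1+k^4)|\hat p(k)|^2-5\int p_yp_{yy}^2.
\]
For small $\e$, $G_k^{-1}\Omega_k(1+k^4)\le C\e^2-ck^4$. Hence $Q'+cd^2\le C\e^2Q$ as long as $\|p\|_{H^2}$ is small, and Gronwall's lemma applies.

\emph{Proposition $\ref{prop-decay}$.} By \eqref{qs-front}, $q=-p^2/2+D_yg_1+g_2$, where
\[
\hat g_1=-\frac{1-b}{k^2(1+a)}\widehat{p_{yy}},\qquad\hat g_2=-\frac\e{1+a}\widehat{p_y}+\frac a{2k^2(1+a)}\widehat{(p^2)_{yy}}.
\]
Since $\|(p^2)_{yy}\|\lesssim\|p\|_\infty\|p_{yy}\|$, we have $\|g_1\|\lesssim d$ and $\|g_2\|\lesssim(M+\sqrt\e)d$. Thus \eqref{w-moll} holds for $D_yg_1+g_2$ in place of $Jw$. Step 2 of that proof is unchanged, with $p^2/2$ in place of $J-1$.

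\emph{Proposition $\ref{prop-front}$.} We start from $\phi(t)=e^{t\Omega}\phi_0-\int_0^te^{(t-s)\Omega}G(p^2)\,ds$. For small $\e$ and $|k|>\theta_0$ we have $\Omega_k\le-c$. For $|k|\le\theta_0$ we have $\Omega_k\le C\e^2-ck^4$ and $\Omega_k=\mu_k+O(k^4(\e+k^2))$, so \eqref{compare} holds with $\Omega_k$ in place of $\lambda_k$. Moreover $G_k=1/2+O(k^2)$. Steps 1 and 3 of that proof then apply with $\mathscr N=\|(p^2)_{yy}\|_{L^1}\lesssim Md$, the terms containing $u_0$ being omitted.
\end{proof}

\end{document}
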